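\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\utg}{\mathcal{U}_{t}(\mathfrak{g})}
\newcommand{\otg}{\mathcal{O}_{t}(G)}
\newcommand{\og}{\mathcal{O}^{A_{0}}_{t}(G)}
\newcommand{\ok}{\mathcal{O}^{A_{0}}_{t}(K)}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\emax}[1]{\tilde{e}_{#1}^{\max}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\ts}{\mathsf{t}}

\title{A sharp triangular decomposition for the crystal lattice\\
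of quantized function algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected complex simple Lie group with Coxeter number $h$.
The crystal lattice $\og$ of its quantized function algebra is known to be
generated by the subalgebras $R_{+}$ and $R_{-}$ of highest and lowest weight
matrix elements. We prove that $\og=(R_{-}R_{+})^{h-1}$, and that this is
optimal: a product of copies of $R_{+}$ and $R_{-}$ equals $\og$ if and only if
$R_{-}$ is followed by $R_{+}$ at least $h-1$ times. In particular, a
decomposition with two factors exists only for $SL(2,\mathbb{C})$. We then show
that the Matassa--Yuncken lattice $\ok$ has the two-factor decomposition
$R_{+}^{*}R_{+}$ in every type, and that it consists of exactly those elements
whose $C^{*}$-norms remain bounded as $q\to0$.
\end{abstract}
{\bf AMS Subject Classification No.:} 17B37, 20G42, 05E10, 46L67.

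\section{Introduction}
Every regular function on a simply connected complex simple group $G$ is a sum
of products of two matrix elements, one attached to a highest weight vector and
the other to a lowest weight vector. This triangular decomposition survives
quantization. For the quantized function algebra $\otg$ over $\mathbb{Q}(t)$ it
is proved in Joseph's book (Proposition~9.2.2, \cite{Jos}), and Lusztig
established it over the ring of Laurent polynomials (Proposition~3.3,
\cite{Lus09}). Crystal basis theory supplies another form of $\otg$, the
crystal lattice $\og$ over the local ring $A_{0}$ of rational functions regular
at $t=0$. Its highest and lowest weight matrix elements span two subalgebras
$R_{+}$ and $R_{-}$. Das, Dey \& Pal (Theorem~3.9, \cite{DDP}) proved that
these generate $\og$ as an $A_{0}$-algebra in types $A_{n}$, $B_{n}$, $C_{n}$,
$D_{n}$, $E_{6}$ and $E_{7}$, and Dey (\cite{Dey}) did the same for $E_{8}$,
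$F_{4}$ and $G_{2}$. Both proofs embed a simple module in a tensor product of
minuscule or quasi-minuscule modules, so the number of factors they use grows
with the highest weight. They leave open whether two factors suffice, as in the
theorems of Joseph and Lusztig, or indeed whether any fixed number does.

Our main result (Theorem~\ref{th:main}) answers this completely. Write $XY$ for
the $A_{0}$-span of the products $xy$ with $x\in X$, $y\in Y$, and let $h$ be
the Coxeter number of $G$. We prove that
\[
\og=(R_{-}R_{+})^{h-1},
\]
and that $R_{\epsilon_{1}}\cdots R_{\epsilon_{k}}=\og$ if and only if
$(\epsilon_{j},\epsilon_{j+1})=(-,+)$ for at least $h-1$ values of $j$. So the
least number of factors is $2h-2$, and the literal analogue of the
decompositions of Joseph and Lusztig is false unless $G=SL(2,\mathbb{C})$. The
proof of the decomposition is the same for all types.

The generation theorem was used in \cite{DDP} and \cite{Dey} to prove the
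inclusion $\og\subseteq\ok$ conjectured by Matassa \& Yuncken (Remark~3.4,
\cite{MY}). Here $\ok$ is the $A_{0}$-algebra generated by $R_{+}$ and
$R_{+}^{*}$, and its limit as $q\to0$ is the crystallized algebra
$\mathcal{O}(K_{0})$. Our second result (Theorem~\ref{th:compact}) shows that
two factors do suffice for this lattice, and puts the inclusion in its
strongest form:
\[
\ok=R_{+}^{*}R_{+}=
\Bigl\{a\in\otg:\ \limsup_{q\to0+}\|a\|_{q}<\infty\Bigr\},
\]
where $\|a\|_{q}$ is the norm in $C(K_{q})$ of the specialization of $a$.
Matassa \& Yuncken showed that the elements of $\ok$ have norm limits, and
their commutation relations give the counterpart of the first equality in
$\mathcal{O}(K_{0})$ (see also Section~3, \cite{SY}). The main new point is
that \emph{every} bounded element lies in $R_{+}^{*}R_{+}$.

Several ideas come from elsewhere. We reduce the first theorem to a
factorization problem in the plactic monoid of $\lieg$ (\cite{Lit96}), lifting
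from $t=0$ by Nakayama's lemma as in \cite{Dey}. The number $h-1$ is familiar
from pop-stack sorting, through the work of Ungar (\cite{Ung}) on permutations,
Defant (\cite{Def}) on Coxeter groups, and Defant \& Williams (\cite{DW}) on
crystals. Our raising procedure differs from theirs, but we follow Defant in
bounding the number of steps by comparison with a bipartite word for the
longest element. The operators $D_{\tau}$ of Section~3.2 were suggested by the
tropical form of Lusztig's totally positive monoid (\cite{Lus94}, \cite{BZ}),
although no result on total positivity is used. The second theorem is proved
with a quantum Berezin transform. Such transforms have been studied at a fixed
value of $q$ by Izumi, Neshveyev \& Tuset (\cite{INT}) and by Kaad \& Kyed
(\cite{KK}), among others. What we need is convergence in the $t$-adic
topology, which we prove directly.

Section~2 fixes the notation and states the results on crystals that we quote.
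Section~3 contains the decomposition of $\og$ and the proof that it is optimal.
Section~4, which is independent of Section~3, deals with $\ok$. As in
\cite{DDP}, the letter $t$ is an indeterminate and $q$ is a positive real
number.

\section{Setup}

\subsection{Preliminaries}
Let $\lieg$ be the Lie algebra of $G$, and $K$ the compact real form of $G$.
The simple roots $\alpha_{i}$, coroots $\alpha_{i}^{\vee}$, fundamental weights
$\varpi_{i}$ and simple reflections $s_{i}$ are indexed by
$I=\{1,\ldots,n\}$. We write $P$ for the weight lattice, $P_{+}$ for the set of
dominant weights, $W$ for the Weyl group and $w_{0}$ for its longest element.
Put $\rho=\sum_{i}\varpi_{i}$ and $d_{i}=(\alpha_{i},\alpha_{i})/2$, with
$d_{i}=1$ for short roots. For a weight $\lambda$ we abbreviate
$\langle\alpha_{i}^{\vee},\lambda\rangle$ to $\lambda(i)$.

Split $I=I_{+}\sqcup I_{-}$ so that no edge of the Dynkin diagram lies within
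either part, and let $c_{\pm}=\prod_{i\in I_{\pm}}s_{i}$. Let $z^{\pm}_{k}$ be
the alternating product $\cdots c_{\pm}c_{\mp}c_{\pm}$ with $k$ factors, the
rightmost being $c_{\pm}$. Then
\begin{equation}\label{eq:bip}
z_{h}^{+}=z_{h}^{-}=w_{0},
\end{equation}
and in both products the lengths of the factors add (Chapter~V, \S6,
Exercise~2, \cite{Bou}).

We use the conventions of \cite{DDP} and \cite{MY} for the Hopf $*$-algebra
$\utg$ over $\mathbb{Q}(t)$:
\begin{gather*}
\Delta(E_{i})=E_{i}\otimes K_{i}^{-1}+1\otimes E_{i},\qquad
\Delta(F_{i})=F_{i}\otimes1+K_{i}\otimes F_{i},\\
K_{i}^{*}=K_{i},\qquad E_{i}^{*}=t^{d_{i}}F_{i}K_{i}^{-1},\qquad
F_{i}^{*}=t^{-d_{i}}K_{i}E_{i}.
\end{gather*}
The square of the antipode $S$ is conjugation by $K^{-2\rho}$, the element
which acts on vectors of weight $\nu$ by $t^{-(2\rho,\nu)}$.

For $\lambda\in P_{+}$, let $V(\lambda)$ be the simple module with highest
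weight vector $v_{\lambda}^{+}$, and let $(L(\lambda),B(\lambda))$ be its lower
crystal basis. The highest element of $B(\lambda)$ is denoted by
$b^{+}_{\lambda}$. The lowest element of $B(-w_{0}\lambda)$, which has weight
$-\lambda$, is denoted by $b^{-}_{\lambda}$, and
$v^{-}_{\lambda}\in L(-w_{0}\lambda)$ is a weight vector lifting it. The
polarization is the symmetric bilinear form on $V(\lambda)$ with
$(ax,y)=(x,a^{*}y)$ and $(v^{+}_{\lambda},v^{+}_{\lambda})=1$. It takes values
in $A_{0}$ on $L(\lambda)$, and $B(\lambda)$ is orthonormal modulo $t$. Hence
it identifies $L(\lambda)$ with its $A_{0}$-dual. Tensor products carry the
product forms.

The algebra $\otg$ is spanned by the matrix elements $C_{x,y}(a)=(x,ay)$. It is
the direct sum over $\lambda\in P_{+}$ of the blocks spanned by the $C_{x,y}$
with $x,y\in V(\lambda)$, and each block is a copy of
$V(\lambda)\otimes V(\lambda)$. One has
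\begin{equation}\label{eq:prod}
C_{x,y}C_{x',y'}=C_{x\otimes x',\,y\otimes y'},\qquad
C_{x,y}^{*}=S(C_{y,x}).
\end{equation}
For an $A_{0}$-submodule $M\subseteq L(\lambda)$, let $C(M)$ be the
$A_{0}$-span of the $C_{x,y}$ with $x\in L(\lambda)$ and $y\in M$. Then
\[
\og=\bigoplus_{\lambda\in P_{+}}C(L(\lambda)),\qquad
R_{\pm}=\bigoplus_{\lambda\in P_{+}}C(A_{0}v_{\lambda}^{\pm}).
\]
The algebras $R_{\pm}$ are written $R^{A_{0}}_{\pm}$ in \cite{DDP}.

\subsection{Crystals}
We write $\te_{i},\tf_{i}$ for the Kashiwara operators and put
$\emax{i}b=\te_{i}^{\,\varepsilon_{i}(b)}b$. A strict morphism of crystals
commutes with all $\te_{i}$ and $\tf_{i}$, and preserves $\wt$,
$\varepsilon_{i}$ and $\varphi_{i}$ wherever it is nonzero. The following
published results will be used.

\medskip\noindent
{\bf (C1) Tensor products} (\cite{Kas91}; Chapters 4--5, \cite{HK}).
Tensor products of crystal bases are crystal bases, and every crystal basis of
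a finite dimensional module is isomorphic to a direct sum of bases
$(L(\lambda),B(\lambda))$. The operator $\tf_{i}$ acts on the first factor of
$b\otimes b'$ if $\varphi_{i}(b)>\varepsilon_{i}(b')$, and on the second
otherwise. Also
\begin{equation}\label{eq:eps}
\varepsilon_{i}(b\otimes b')=
\max\{\varepsilon_{i}(b),\ \varepsilon_{i}(b')-(\wt b)(i)\}.
\end{equation}
In particular, the first factor of $\emax{i}(b\otimes b')$ is $\emax{i}b$.

\medskip\noindent
{\bf (C2) The crystal $B(\infty)$} (Sections 7--8, \cite{Kas95}).
Let $u_{\infty}$ be its highest element and $x\mapsto x^{\star}$ Kashiwara's
weight preserving involution. There is an injection
$\iota_{\lambda}:B(\lambda)\to B(\infty)$ which sends each nonzero
$\tf_{i_{1}}\cdots\tf_{i_{k}}b^{+}_{\lambda}$ to
$\tf_{i_{1}}\cdots\tf_{i_{k}}u_{\infty}$. It commutes with $\te_{i}$, preserves
$\varepsilon_{i}$, and lowers $\varphi_{i}$ by $\lambda(i)$. Its image is
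$\{x:\varepsilon_{i}(x^{\star})\leq\lambda(i)\text{ for all }i\}$.

\medskip\noindent
{\bf (C3) Demazure crystals} (Section 3, \cite{Kas93}).
For a reduced expression $w=s_{i_{1}}\cdots s_{i_{l}}$, let $B_{w}(\lambda)$ be
the set of nonzero elements
$\tf_{i_{1}}^{m_{1}}\cdots\tf_{i_{l}}^{m_{l}}b_{\lambda}^{+}$ with
$m_{j}\geq0$, and define $B_{w}(\infty)$ in the same way from $u_{\infty}$.
These sets depend only on $w$ and, with $0$ adjoined, are stable under every
$\te_{i}$. The element of weight $w\lambda$ lies in $B_{w}(\lambda)$, one has
$B_{w_{0}}(\lambda)=B(\lambda)$, and
$B_{w}(\infty)^{\star}=B_{w^{-1}}(\infty)$. It follows that for either kind of
Demazure crystal
\begin{equation}\label{eq:dem}
\emax{i}B_{w}\subseteq B_{w}\ \text{ always},\qquad
\emax{i}B_{w}\subseteq B_{s_{i}w}\ \text{ if }s_{i}w<w.
\end{equation}

\medskip\noindent
{\bf (C4) The modified algebra} (Sections 3--5, \cite{Kas94}).
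Let
\[
\widetilde{B}=\bigsqcup_{\nu\in P}B(\infty)\otimes T_{\nu}\otimes B(-\infty).
\]
Here $T_{\nu}=\{\ts_{\nu}\}$ has weight $\nu$ and
$\varepsilon_{i}=\varphi_{i}=-\infty$, and the lowest element $u_{-\infty}$ of
$B(-\infty)$ has weight $0$ and $\varepsilon_{i}=\varphi_{i}=0$. For
$\lambda,\mu\in P_{+}$ there is a strict embedding of
$B(\lambda)\otimes B(-w_{0}\mu)$ in $\widetilde{B}$ with
\[
b\otimes b_{\mu}^{-}\longmapsto
\iota_{\lambda}(b)\otimes\ts_{\lambda-\mu}\otimes u_{-\infty}.
\]
The crystal $\widetilde{B}$ has an involution $\star$ satisfying
\[
(x\otimes\ts_{\nu}\otimes u_{-\infty})^{\star}
=x^{\star}\otimes\ts_{-\nu-\wt x}\otimes u_{-\infty},
\]
and the operators $\te_{i}^{\star}=\star\circ\te_{i}\circ\star$ and
$\tf_{i}^{\star}=\star\circ\tf_{i}\circ\star$ are strict morphisms from
$\widetilde{B}$ to itself (Theorem~5.1.1, \cite{Kas94}).

\medskip\noindent
{\bf (C5) Paths} (\cite{Lit94}, \cite{Kas96}; Corollary 6.4.27, \cite{Jos}).
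The crystal $B(\lambda)$ can be realized as a set of piecewise linear paths
$\pi:[0,1]\to P\otimes\mathbb{R}$ starting at $0$. With
$H_{i}(s)=\langle\alpha_{i}^{\vee},\pi(s)\rangle$, one has
\[
\varphi_{i}(\pi)=H_{i}(1)-\min_{[0,1]}H_{i},\qquad
(\emax{i}\pi)(s)=\pi(s)-\Bigl(\min_{[0,s]}H_{i}\Bigr)\alpha_{i}.
\]
The last formula is the Pitman transform (Section~2.2, \cite{BBO}).

\medskip\noindent
{\bf (C6) Dilation} (Theorem 3.1, \cite{Kas96}).
For each integer $N\geq1$ there are maps $\delta_{N}:B(\lambda)\to B(N\lambda)$
which multiply $\wt$, $\varepsilon_{i}$ and $\varphi_{i}$ by $N$ and satisfy
$\delta_{N}(\tf_{i}b)=\tf_{i}^{N}\delta_{N}(b)$.

\section{The crystal lattice}

\subsection{Products of the subalgebras $R_{+}$ and $R_{-}$}
Let $\Pl=\bigsqcup_{\lambda\in P_{+}}B(\lambda)$. Suppose that $b$ is an
element of some crystal, and that its connected component is isomorphic to
$B(\nu)$. The isomorphism is unique, and we call the image of $b$ in
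$B(\nu)\subseteq\Pl$ the \emph{class} of $b$. For $b,b'\in\Pl$, let $bb'$ be
the class of $b\otimes b'$. This makes $\Pl$ a monoid, the plactic monoid of
$\lieg$, and $b_{1}\cdots b_{k}$ is the class of
$b_{1}\otimes\cdots\otimes b_{k}$. The sets
$\Pl_{\pm}=\{b^{\pm}_{\lambda}:\lambda\in P_{+}\}$ are submonoids. For a
sequence of signs $\epsilon=(\epsilon_{1},\ldots,\epsilon_{k})$, put
\[
R_{\epsilon}=R_{\epsilon_{1}}\cdots R_{\epsilon_{k}},\qquad
\Pl_{\epsilon}=\Pl_{\epsilon_{1}}\cdots\Pl_{\epsilon_{k}}.
\]

\begin{ppsn}\label{pr:reduce}
One has $R_{\epsilon}=\bigoplus_{\nu\in P_{+}}C(M_{\nu})$, where $M_{\nu}$ is
an $A_{0}$-submodule of $L(\nu)$ whose image in $L(\nu)/tL(\nu)$ is spanned by
$B(\nu)\cap\Pl_{\epsilon}$. Consequently $R_{\epsilon}=\og$ if and only if
$\Pl_{\epsilon}=\Pl$.
\end{ppsn}
\begin{proof}
Fix $\lambda_{1},\ldots,\lambda_{k}\in P_{+}$. Put
$v=v_{\lambda_{1}}^{\epsilon_{1}}\otimes\cdots\otimes
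v_{\lambda_{k}}^{\epsilon_{k}}$, and let $(L,B)$ be the tensor product of the
corresponding crystal bases. By (\ref{eq:prod}), the product of the spaces
$C(A_{0}v_{\lambda_{j}}^{\epsilon_{j}})$ consists of the functionals
$a\mapsto g(av)$ with $g\in\operatorname{Hom}_{A_{0}}(L,A_{0})$. Identify
$(L,B)$ with a direct sum $\bigoplus_{r}(L(\nu_{r}),B(\nu_{r}))$, and write
$v=\sum_{r}v_{r}$ accordingly. The restrictions of $g$ to the summands can be
prescribed independently. The product is therefore $\sum_{r}C(A_{0}v_{r})$.

Since $v$ reduces modulo $t$ to an element of $B$, exactly one $v_{r}$ is
nonzero modulo $t$, and this one reduces to
$b_{\lambda_{1}}^{\epsilon_{1}}\cdots b_{\lambda_{k}}^{\epsilon_{k}}$. Now let
$\lambda_{1},\ldots,\lambda_{k}$ vary, and let $M_{\nu}$ be the $A_{0}$-span of
all the vectors $v_{r}$ so obtained with $\nu_{r}=\nu$. This proves the first
statement. Since $C(M_{\nu})\cong L(\nu)\otimes_{A_{0}}M_{\nu}$, we have
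$R_{\epsilon}=\og$ exactly when $M_{\nu}=L(\nu)$ for every $\nu$. By Nakayama's
lemma, this is equivalent to $B(\nu)\subseteq\Pl_{\epsilon}$ for every $\nu$.
\end{proof}

\subsection{Coordinates on the plactic monoid}
Call a pair $(x,\sigma)\in B(\infty)\times P$ \emph{admissible} if
$\varphi_{i}(x)\leq\sigma(i)$ for all $i$. With $\lambda=\sigma-\wt x$, this
says that $\varepsilon_{i}(x)\leq\lambda(i)$ for all $i$. By (C2), it holds
exactly when $\lambda$ is dominant and
$x^{\star}\in\iota_{\lambda}(B(\lambda))$. In that case we put
\[
[x,\sigma]=\iota_{\lambda}^{-1}(x^{\star})\in B(\lambda).
\]
This element has weight $\sigma$, and $(x,\sigma)\mapsto[x,\sigma]$ is a
bijection from the set of admissible pairs onto $\Pl$. Note that
$[u_{\infty},\lambda]=b^{+}_{\lambda}$.

For $\tau\in P$, a \emph{$\tau$-move} is a step $x\to\tf_{i}x$ in $B(\infty)$
with $\varphi_{i}(x)>\tau(i)$. Thus $(x,\tau)$ is admissible exactly when no
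$\tau$-move starts at $x$.

\begin{lmma}\label{lm:action}
Every sequence of $\tau$-moves is finite, and all maximal sequences starting at
$x$ end at the same element, which we denote by $D_{\tau}x$. If $(x,\sigma)$ is
admissible and $\mu\in P_{+}$, then
\begin{equation}\label{eq:action}
[x,\sigma]\,b^{+}_{\mu}=[x,\sigma+\mu],\qquad
[x,\sigma]\,b^{-}_{\mu}=[D_{\sigma-\mu}x,\ \sigma-\mu].
\end{equation}
\end{lmma}
\begin{proof}
Write $[x,\sigma]=\tf_{i_{1}}\cdots\tf_{i_{k}}b^{+}_{\lambda}$. Since
$\varepsilon_{i}(b_{\mu}^{+})=0$ for all $i$, the tensor product rule gives
$[x,\sigma]\otimes b^{+}_{\mu}=
\tf_{i_{1}}\cdots\tf_{i_{k}}(b^{+}_{\lambda}\otimes b^{+}_{\mu})$. The class of
this element is $\tf_{i_{1}}\cdots\tf_{i_{k}}b^{+}_{\lambda+\mu}$, whose image
in $B(\infty)$ is again $x^{\star}$. This is the first formula.

For arbitrary $x\in B(\infty)$ and $\tau\in P$, put
\[
\Xi(x,\tau)=x^{\star}\otimes\ts_{\tau-\wt x}\otimes u_{-\infty}
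\in\widetilde{B}.
\]
The pair $(x,\tau+\mu)$ is admissible for all large $\mu\in P_{+}$. Whenever it
is admissible, (C4) shows that $\Xi(x,\tau)$ is the image of
$[x,\tau+\mu]\otimes b^{-}_{\mu}$ under a strict embedding. So $\Xi(x,\tau)$
lies in a finite component, and its class is $[x,\tau+\mu]\,b^{-}_{\mu}$.
Taking $\mu=0$, we see that the class is $[x,\tau]$ when $(x,\tau)$ is
admissible.

Next, $\Xi(x,\tau)^{\star}=x\otimes\ts_{-\tau}\otimes u_{-\infty}$. If
$x\to\tf_{i}x$ is a $\tau$-move, then
\[
\varphi_{i}(x\otimes\ts_{-\tau})=\varphi_{i}(x)-\tau(i)>0
=\varepsilon_{i}(u_{-\infty}),
\]
so that $\tf_{i}$ acts on the first factor of $\Xi(x,\tau)^{\star}$. Hence
\begin{equation}\label{eq:move}
\tf_{i}^{\star}\,\Xi(x,\tau)=\Xi(\tf_{i}x,\tau).
\end{equation}
The elements $\Xi(x',\tau)^{\star}$ along a sequence of $\tau$-moves are
distinct, and they lie in the component of
$\Xi(x,\tau)^{\star}=\Xi(x^{\star},\wt x-\tau)$, which is finite. So the
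sequence is finite. Since $\tf_{i}^{\star}$ is a strict morphism,
(\ref{eq:move}) also shows that a $\tau$-move leaves the class of
$\Xi(x,\tau)$ unchanged. If a maximal sequence from $x$ ends at $x'$, the class
of $\Xi(x,\tau)$ is therefore $[x',\tau]$. This determines $x'$, and taking
$\tau=\sigma-\mu$ gives the second formula.
\end{proof}

For $\zeta\in P$, put $p_{\zeta}=[D_{\zeta}u_{\infty},\zeta]$. By
(\ref{eq:action}), we have $b^{+}_{\lambda}b^{-}_{\mu}=p_{\lambda-\mu}$ for all
$\lambda,\mu\in P_{+}$. Thus $\Pl_{+}\Pl_{-}=\{p_{\zeta}:\zeta\in P\}$, and
\begin{equation}\label{eq:pzeta}
[x,\sigma]\,p_{\zeta}=[D_{\sigma+\zeta}x,\ \sigma+\zeta].
\end{equation}

\subsection{Decomposition of the crystal lattice}
We need two lemmas. The first shows that a whole round of raising operators,
taken in a suitable order, can be undone by a single operator $D_{\tau}$. Write
$\varphi(x)=\sum_{i}\varphi_{i}(x)\varpi_{i}$.

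\begin{lmma}\label{lm:round}
For every $x\in B(\infty)$ there is an ordering $i_{1},\ldots,i_{n}$ of $I$
such that $x'=\emax{i_{n}}\cdots\emax{i_{1}}x$ satisfies
$D_{\varphi(x)}x'=x$.
\end{lmma}
\begin{proof}
We first claim that for $y\in B(\infty)$ and $\emptyset\neq J\subseteq I$ there
is an $i\in J$ such that
\begin{equation}\label{eq:keep}
\varphi_{j}(\emax{i}y)=\varphi_{j}(y)\qquad
\text{for all }j\in J\setminus\{i\}.
\end{equation}
By (C2) we may replace $y$ by an element of $B(\lambda)$ for large $\lambda$,
and by (C5) we may regard that element as a path $\pi$. Let $r_{j}$ be the
first time at which $H_{j}$ attains its minimum, and choose $i\in J$ with
$r_{i}$ least. Then $\emax{i}\pi=\pi+c\,\alpha_{i}$, where the function
$c(s)=-\min_{[0,s]}H_{i}$ is nondecreasing, and constant on $[r_{i},1]$. Let
$j\in J\setminus\{i\}$. The function $H_{j}$ is replaced by
$H_{j}+\alpha_{i}(j)\,c$, and $\alpha_{i}(j)\leq0$. As $r_{j}\geq r_{i}$, both
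summands attain their minimum at $r_{j}$, and $c(1)=c(r_{j})$. Hence
$\varphi_{j}(\emax{i}\pi)=H_{j}(1)-H_{j}(r_{j})=\varphi_{j}(\pi)$, as claimed.

Put $y_{0}=x$. For $k=1,\ldots,n$, choose $i_{k}$ by applying the claim to
$y_{k-1}$ and $J=I\setminus\{i_{1},\ldots,i_{k-1}\}$, and put
$y_{k}=\emax{i_{k}}y_{k-1}$. By (\ref{eq:keep}),
$\varphi_{i_{k}}(y_{k-1})=\varphi_{i_{k}}(x)$. Each application of
$\tf_{i_{k}}$ lowers $\varphi_{i_{k}}$ by one. So all the steps along the
$i_{k}$-string from $y_{k}$ down to $y_{k-1}$ are $\varphi(x)$-moves. Thus a
sequence of $\varphi(x)$-moves leads from $x'=y_{n}$ to $x$. It is maximal,
because $(x,\varphi(x))$ is admissible.
\end{proof}

The second lemma will save us one round.

\begin{lmma}\label{lm:left}
Every $b\in\Pl$ can be written as $b=b^{-}_{\nu}b'$, where $\nu\in P_{+}$ and
$b'\in B_{z^{+}_{h-1}}(\lambda')\cap B_{z^{-}_{h-1}}(\lambda')$ for some
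$\lambda'\in P_{+}$.
\end{lmma}
\begin{proof}
We first show that $B_{w_{0}s_{j}}(\varpi_{j})$ contains every element of
$B(\varpi_{j})$ other than the lowest. Each such element is obtained from the
lowest by a nonempty sequence of operators $\te_{i}$. The only operator that
can be applied first is the one with $\alpha_{i}=-w_{0}\alpha_{j}$, and it
produces the element of weight $w_{0}s_{j}\varpi_{j}$. The assertion now
follows from (C3).

Let $b\in B(\lambda)$. We use induction on $\sum_{i}\lambda(i)$. By
(\ref{eq:bip}), the elements $z^{\pm}_{h-1}$ are $w_{0}c_{\mp}$. So we may
assume that $b\notin B_{w}(\lambda)$, where $w=w_{0}c$ and $c$ is $c_{+}$ or
$c_{-}$. Fix a reduced expression $w=s_{i_{1}}\cdots s_{i_{l}}$, and put
$e=\emax{i_{l}}\cdots\emax{i_{1}}$. The lengths add in $w_{0}=wc$, so
$e(b)\in B_{c}(\lambda)$ by (\ref{eq:dem}). Since $b\notin B_{w}(\lambda)$, we
have $e(b)\neq b^{+}_{\lambda}$. Choose $j$ such that $\alpha_{j}$ occurs in
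$\lambda-\wt e(b)$. Then $s_{j}$ is a factor of $c$. Using a reduced expression
for $c$ that ends in $s_{j}$, we see that $e(b)$ is obtained from
$\tf_{j}b^{+}_{\lambda}\neq0$ by lowering operators. In particular
$\lambda(j)>0$.

Identify $B(\lambda)$ with the component of
$b^{+}_{\varpi_{j}}\otimes b^{+}_{\lambda-\varpi_{j}}$ in
$B(\varpi_{j})\otimes B(\lambda-\varpi_{j})$, and write
$b=b_{1}\otimes b_{2}$. The first factor of $\tf_{j}b^{+}_{\lambda}$ is
$\tf_{j}b^{+}_{\varpi_{j}}$, so the first factor of $e(b)$ is not
$b^{+}_{\varpi_{j}}$. By (C1), that factor is $e(b_{1})$.

Suppose $b_{1}$ is not the lowest element of $B(\varpi_{j})$. Then
$b_{1}\in B_{w_{0}s_{j}}(\varpi_{j})$. The lengths add in
$w_{0}s_{j}=w\,(cs_{j})$, so $e(b_{1})\in B_{cs_{j}}(\varpi_{j})$. This set is
$\{b^{+}_{\varpi_{j}}\}$, because $s_{j}$ does not occur in $cs_{j}$, and we
have a contradiction. Thus $b=b_{1}b_{2}$ with $b_{1}\in\Pl_{-}$ and
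$b_{2}\in B(\lambda-\varpi_{j})$, and the induction hypothesis applies to
$b_{2}$.
\end{proof}

\begin{ppsn}\label{pr:upper}
One has $\Pl=(\Pl_{-}\Pl_{+})^{h-1}$.
\end{ppsn}
\begin{proof}
Let $b\in\Pl$. Write $b=b^{-}_{\nu}b'$ as in Lemma~\ref{lm:left}, and let
$b'=[x_{0},\sigma]$. Inversion permutes the two elements $z^{\pm}_{h-1}$, so
(C2) and (C3) give
$x_{0}\in B_{z^{+}_{h-1}}(\infty)\cap B_{z^{-}_{h-1}}(\infty)$. For $k\geq0$,
let $x_{k+1}$ be the element $x_{k}'$ provided by Lemma~\ref{lm:round}, and put
$\tau_{k}=\varphi(x_{k})$.

For $1\leq r\leq h$, the element $z^{\pm}_{r}$ is obtained from
$z^{\pm}_{r-1}$ by multiplying on the left by some mutually commuting simple
reflections, and the lengths add. By (\ref{eq:dem}), applying all the operators
$\emax{i}$ once each, in any order, takes $B_{z^{\pm}_{r}}(\infty)$ into
$B_{z^{\pm}_{r-1}}(\infty)$. Hence
\[
x_{h-2}\in B_{c_{+}}(\infty)\cap B_{c_{-}}(\infty).
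\]
Since $I_{+}$ and $I_{-}$ are disjoint, every element of this intersection has
weight $0$. So $x_{h-2}=u_{\infty}$, and $[x_{h-2},\tau_{h-2}]$ is the identity
of $\Pl$.

By Lemma~\ref{lm:round} and (\ref{eq:pzeta}), we have
$[x_{k},\tau_{k}]=[x_{k+1},\tau_{k+1}]\,p_{\tau_{k}-\tau_{k+1}}$. Also
$\sigma-\tau_{0}$ is dominant, because $(x_{0},\sigma)$ is admissible, and
$b'=[x_{0},\tau_{0}]\,b^{+}_{\sigma-\tau_{0}}$ by (\ref{eq:action}). Therefore
\[
b=b^{-}_{\nu}\;p_{\tau_{h-3}-\tau_{h-2}}\cdots p_{\tau_{0}-\tau_{1}}\;
b^{+}_{\sigma-\tau_{0}},
\]
with $h-2$ factors in the middle. This lies in
$\Pl_{-}(\Pl_{+}\Pl_{-})^{h-2}\Pl_{+}=(\Pl_{-}\Pl_{+})^{h-1}$.
\end{proof}

\subsection{The number of factors}
For $J\subseteq I$, let $W_{J}$ be the subgroup generated by the $s_{i}$ with
$i\in J$. A \emph{parabolic chain of length $m$ ending at $w$} is a sequence
$1=u_{0},u_{1},\ldots,u_{m}=w$ in $W$ in which each $u_{k}$ is the longest
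element of a coset $W_{J_{k}}u_{k-1}$. The sets $J_{k}$ are arbitrary, and may
be empty. For each $w\in W$ fix a reduced expression
$w=s_{i_{l}}\cdots s_{i_{1}}$, and put
\[
y_{w}=\bigl(b^{-}_{\varpi_{i_{1}}}b^{+}_{\varpi_{i_{1}}}\bigr)\cdots
\bigl(b^{-}_{\varpi_{i_{l}}}b^{+}_{\varpi_{i_{l}}}\bigr)\in\Pl .
\]

\begin{lmma}\label{lm:chain}
If $y_{w}\in(\Pl_{+}\Pl_{-})^{m+1}$, then there is a parabolic chain of length
$m$ ending at $w$.
\end{lmma}
\begin{proof}
Write $y_{w}=p_{\zeta_{0}}\cdots p_{\zeta_{m}}$, and put
$\sigma_{k}=\rho+\zeta_{0}+\cdots+\zeta_{k-1}$ for $1\leq k\leq m+1$. Each
bracket in the definition of $y_{w}$ has weight $0$ and $\varepsilon_{i}\leq1$.
So $\sigma_{m+1}=\rho$, and $\varepsilon_{i}(y_{w})\leq1$ by (\ref{eq:eps}). On
the other hand,
\[
\varepsilon_{i}(y_{w})\geq
\varepsilon_{i}(p_{\zeta_{0}}\cdots p_{\zeta_{k-1}})\geq
-(\zeta_{0}+\cdots+\zeta_{k-1})(i).
\]
Hence every $\sigma_{k}$ is dominant.

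Fix an integer $N\geq1$ which bounds all the functions $\varphi_{i}$ on
$B(\rho)$. By the tensor product rule, $\delta_{N}\otimes\delta_{N}$ turns
$\tf_{i}$ into $\tf_{i}^{N}$ and takes highest elements to highest elements.
Hence $\delta_{N}$ is an endomorphism of the monoid $\Pl$, and it sends
$b^{\pm}_{\lambda}$ to $b^{\pm}_{N\lambda}$. Apply $\delta_{N}$ to the two
expressions for $y_{w}$, and multiply on the left by
$[u_{\infty},(N-1)\rho]$. Writing $D^{\sigma}$ for $D_{N\sigma-\rho}$, we
obtain from (\ref{eq:action}) and (\ref{eq:pzeta}) that
\begin{equation}\label{eq:twoways}
D^{\rho-\varpi_{i_{l}}}\cdots D^{\rho-\varpi_{i_{1}}}u_{\infty}
=D^{\sigma_{m+1}}\cdots D^{\sigma_{1}}u_{\infty}.
\end{equation}

Let $\sigma$ be dominant, and put $J(\sigma)=\{i:\sigma(i)=0\}$. For
$b\in B(\rho)$, the step $\iota_{\rho}(b)\to\tf_{i}\iota_{\rho}(b)$ is an
$(N\sigma-\rho)$-move exactly when $\varphi_{i}(b)>N\sigma(i)$. By the choice
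of $N$, this means that $i\in J(\sigma)$ and $\tf_{i}b\neq0$. For $u\in W$, let
$x_{u}$ be the image under $\iota_{\rho}$ of the element of weight $u\rho$.
That element of $B(\rho)$ is at the bottom of its $i$-string if $s_{i}u<u$. If
$s_{i}u>u$, it is at the top, and the element of weight $s_{i}u\rho$ is at the
bottom. It follows that $D^{\sigma}x_{u}=x_{u'}$, where $u'$ is the longest
element of $W_{J(\sigma)}u$.

As $J(\rho-\varpi_{i})=\{i\}$, the left side of (\ref{eq:twoways}) is $x_{w}$.
As $J(\sigma_{m+1})$ is empty, the right side is $x_{u_{m}}$, where
$u_{0},\ldots,u_{m}$ is the parabolic chain defined by $J_{k}=J(\sigma_{k})$.
Thus $u_{m}=w$.
\end{proof}

\begin{lmma}\label{lm:long}
Let $w=s_{n}\cdots s_{2}s_{1}$ if $\lieg$ is of type $A_{n}$. In all other
types, let $w=s_{\theta}$ be the reflection in the highest root $\theta$. Then
every parabolic chain ending at $w$ has length at least $h-1$.
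\end{lmma}
\begin{proof}
Let $u_{0},\ldots,u_{m}$ be such a chain. For $u\in W$, put
$\Inv(u)=\{\beta>0:u\beta<0\}$. One passes from $u_{k-1}$ to $u_{k}$ by left
multiplications by simple reflections, each of which increases the length. So
the sets $\Inv(u_{k})$ increase with $k$. For $\beta\in\Inv(w)$, let
$\st(\beta)\in\{1,\ldots,m\}$ be the least $k$ with $\beta\in\Inv(u_{k})$. Put
\[
\xi_{k}=u_{k}^{-1}\sum_{i\notin J_{k}}\varpi_{i}
=u_{k-1}^{-1}\sum_{i\notin J_{k}}\varpi_{i}\qquad(1\leq k\leq m).
\]
Let $\beta$ be a positive root. If $(\beta,\xi_{k})<0$, then
$\beta\in\Inv(u_{k-1})$. If $(\beta,\xi_{k})>0$, then
$\beta\notin\Inv(u_{k})$. If $(\beta,\xi_{k})=0$, then $u_{k}\beta$ is a root
in the span of the $\alpha_{i}$, $i\in J_{k}$. Since $u_{k}^{-1}\alpha_{i}<0$
for all $i\in J_{k}$, we then have $\beta\in\Inv(u_{k})$. These three
observations give the following.
\begin{enumerate}
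\item[(a)] If $\beta\in\Inv(w)$, then $(\beta,\xi_{k})<0$ implies
$\st(\beta)<k$, and $(\beta,\xi_{k})>0$ implies $\st(\beta)>k$. In particular
$(\beta,\xi_{\st(\beta)})=0$.
\item[(b)] If $\alpha$ is a positive root outside $\Inv(w)$, then
$(\alpha,\xi_{k})>0$ for all $k$.
\item[(c)] If $\beta,\beta+\alpha\in\Inv(w)$, with $\alpha$ as in (b), then
$\st(\beta)<\st(\beta+\alpha)$.
\end{enumerate}
For (c), take $k=\st(\beta+\alpha)$ and note that
$(\beta,\xi_{k})=-(\alpha,\xi_{k})<0$.

In type $A_{n}$, the set $\Inv(w)$ consists of the roots
$\alpha_{1}+\cdots+\alpha_{j}$ with $1\leq j\leq n$. So (c) gives
$m\geq n=h-1$.

In the other types $h$ is even, say $h=2r+2$ with $r\geq1$, and $\theta$ has
height $h-1$. Every positive root $\beta\neq\theta$ has
$\langle\theta^{\vee},\beta\rangle\in\{0,1\}$. Hence
$\Inv(w)=\{\theta\}\cup\Phi_{1}$, where $\Phi_{1}$ is the set of roots with
$\langle\theta^{\vee},\beta\rangle=1$. The map $\beta\mapsto\theta-\beta$ is an
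involution of $\Phi_{1}$.

Each $\beta\in\Phi_{1}$ is the last term of a sequence
$\beta_{1},\ldots,\beta_{\hgt\beta}$ in $\Phi_{1}$ in which $\beta_{1}$ is
simple and every difference $\beta_{j+1}-\beta_{j}$ is a simple root orthogonal
to $\theta$. Indeed, the root space of $\beta$ is spanned by an iterated
bracket of simple root vectors. Exactly one of these belongs to a root not
orthogonal to $\theta$, and by the Jacobi identity it can be placed innermost
in a fully nested bracket. Applying (c) to this sequence, and to its image
under the involution, gives
\begin{equation}\label{eq:steps}
\st(\beta)\geq\hgt\beta,\qquad
\st(\theta-\beta)\leq m+1-\hgt\beta\qquad(\beta\in\Phi_{1}).
\end{equation}

Let $k=\st(\theta)$, so that $(\theta,\xi_{k})=0$. The set $\Phi_{1}$ contains
a simple root, and hence also a root of height $h-2=2r\geq r+1$. The sequence
ending at the latter contains two roots $\beta$ and $\beta+\alpha$ of heights
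$r$ and $r+1$, with $\alpha$ simple and orthogonal to $\theta$. The roots
$\beta$ and $\theta-\beta-\alpha$ both lie in $\Phi_{1}$ and have height $r$.
Their inner products with $\xi_{k}$ add up to $-(\alpha,\xi_{k})$, which is
negative by (b). So one of them, say $\gamma$, has $(\gamma,\xi_{k})<0$, and
then $(\theta-\gamma,\xi_{k})>0$. By (a) and (\ref{eq:steps}),
\[
r\leq\st(\gamma)<k<\st(\theta-\gamma)\leq m+1-r .
\]
Therefore $m\geq2r+1=h-1$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{th:main}
Let $G$ be a connected simply connected complex simple Lie group with Coxeter
number $h$. Then
\[
\og=(R_{-}R_{+})^{h-1}.
\]
More precisely, let $\epsilon=(\epsilon_{1},\ldots,\epsilon_{k})$ be any
sequence of signs, and let $m$ be the number of indices $j$ with
$(\epsilon_{j},\epsilon_{j+1})=(-,+)$. Then
$R_{\epsilon_{1}}\cdots R_{\epsilon_{k}}=\og$ if and only if $m\geq h-1$.
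\end{thm}
\begin{proof}
Since $\Pl_{+}$ and $\Pl_{-}$ are submonoids,
\[
(\Pl_{-}\Pl_{+})^{m}\subseteq\Pl_{\epsilon}\subseteq(\Pl_{+}\Pl_{-})^{m+1}.
\]
If $m\geq h-1$, then $\Pl_{\epsilon}=\Pl$ by Proposition~\ref{pr:upper}. If
$m<h-1$, take $w$ as in Lemma~\ref{lm:long}. Then
$y_{w}\notin\Pl_{\epsilon}$ by Lemma~\ref{lm:chain}. In both cases
Proposition~\ref{pr:reduce} completes the proof.
\end{proof}

\begin{crlre}
The equality $\og=R_{+}R_{-}$ fails for every $G$, and $\og=R_{-}R_{+}$ holds
only for $G=SL(2,\mathbb{C})$. The least number of factors $R_{\pm}$ whose
product is $\og$ is $2h-2$, and $(R_{-}R_{+})^{h-1}$ is the only such product
of that length. The values are as follows.
\[
\begin{array}{c|cccccccc}
\text{type}&A_{n}&B_{n},C_{n}&D_{n}&E_{6}&E_{7}&E_{8}&F_{4}&G_{2}\\ \hline
2h-2&2n&4n-2&4n-6&22&34&58&22&10
\end{array}
\]
\end{crlre}

\begin{rmrk}
Proposition~\ref{pr:reduce} and its proof are valid for semisimple $\lieg$, and
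$\Pl$ is then the direct product of the plactic monoids of the simple factors.
So Theorem~\ref{th:main} holds for every simply connected semisimple $G$, with
$h$ the largest Coxeter number of a simple factor.
\end{rmrk}

\section{The Matassa--Yuncken lattice}

\subsection{Specialization and the Haar functional}
Recall that $\ok$ is the $A_{0}$-algebra generated by $R_{+}$ and $R_{+}^{*}$
(Definition~3.2 and Proposition~3.3, \cite{MY}; Section~3, \cite{DDP}). Every
$a\in\otg$ has a specialization $\vartheta_{q}(a)\in C(K_{q})$, defined for all
sufficiently small $q>0$ (Section~4.2, \cite{DDP}). It evaluates scalars at
$t=q$, and takes the matrix elements of $V(\lambda)$ to those of the
corresponding module at $q$. For any given elements it respects sums, products
and the involution once $q$ is small enough. Let $\|a\|_{q}$ be the norm of
$\vartheta_{q}(a)$, and put
\[
\mathcal{B}=\Bigl\{a\in\otg:\ \limsup_{q\to0+}\|a\|_{q}<\infty\Bigr\}.
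\]
This is a $*$-algebra over $A_{0}$.

Let $\eta:\otg\to\mathbb{Q}(t)$ be the Haar functional, that is, the projection
onto the block $\lambda=0$. For small $q$, the value of $\eta(a)$ at $q$ is the
value of the Haar state of $C(K_{q})$ on $\vartheta_{q}(a)$. Define
\[
\mathcal{N}=\{a\in\otg:\ \eta(f\,a\,g^{*})\in A_{0}
\text{ for all }f,g\in R_{+}\}.
\]

\begin{lmma}\label{lm:bounded}
One has $\og\subseteq\mathcal{B}$ and $\ok\subseteq\mathcal{B}$. If
$\liminf_{q\to0+}\|a\|_{q}$ is finite, then $a\in\mathcal{N}$. If it is zero,
then $t^{-1}a\in\mathcal{N}$.
\end{lmma}
\begin{proof}
Let $x,y\in L(\lambda)$. For small $q$, the polarization specializes to the
invariant inner product, and $\vartheta_{q}(C_{x,y})$ is a matrix element of a
unitary corepresentation. So $\|C_{x,y}\|_{q}^{2}$ is at most the value at $q$
of $(x,x)(y,y)\in A_{0}$. This gives the first inclusion. The second follows
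because $\mathcal{B}$ is a $*$-algebra containing $R_{+}$.

For $f,g\in R_{+}$ and small $q$, the value of $\eta(fag^{*})$ at $q$ is at most
$\|f\|_{q}\|a\|_{q}\|g\|_{q}$ in modulus. A rational function that is bounded
along a sequence tending to $0$ lies in $A_{0}$. If it tends to $0$ along the
sequence, it lies in $tA_{0}$.
\end{proof}

For $v\in V(\lambda)$, write $\ff_{v}=C_{v,v^{+}_{\lambda}}$. We need one case
of the Schur orthogonality relations. For $x,y\in V(\nu)$ and
$v\in V(\lambda)$,
\begin{equation}\label{eq:schur}
\eta(C_{x,y}\,\ff_{v}^{*})=
\begin{cases}
\kappa_{\lambda}\,(x,v)\,(y,v^{+}_{\lambda})&\text{if }\nu=\lambda,\\
0&\text{otherwise},
\end{cases}
\qquad
\kappa_{\lambda}=\frac{t^{-(2\rho,\lambda)}}{\Tr_{V(\lambda)}K^{-2\rho}}.
\end{equation}
To check it, let $X:V(\lambda)\to V(\nu)$ be the map
$u\mapsto(v^{+}_{\lambda},u)\,y$. By (\ref{eq:prod}), $C_{x,y}\ff_{v}^{*}$ is
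the functional $a\mapsto(x,a_{(1)}XS(a_{(2)})v)$. Applying $\eta$ replaces $X$
by its invariant component for the adjoint action. This is zero if
$\nu\neq\lambda$. If $\nu=\lambda$, it is the scalar
$\Tr(K^{-2\rho}X)/\Tr K^{-2\rho}$, because $\Tr(K^{-2\rho}\,\cdot\,)$ is an
invariant functional. Note that $\kappa_{\lambda}\in1+tA_{0}$.

\subsection{A Berezin transform}
For each $\lambda\in P_{+}$, fix $A_{0}$-bases $\{v_{\lambda,k}\}$ and
$\{v_{\lambda}^{k}\}$ of $L(\lambda)$ that are dual for the polarization. For
$a\in\otg$ and $\mu\in P_{+}$, define
\[
\Pi(a)=\sum_{\lambda\in P_{+}}\kappa_{\lambda}^{-1}\sum_{l}
\eta\bigl(a\,\ff_{v_{\lambda,l}}^{*}\bigr)\,\ff_{v_{\lambda}^{l}},\qquad
\beta_{\mu}(a)=\sum_{k}\ff_{v_{\mu,k}}^{*}\,
\Pi\bigl(\ff_{v_{\mu}^{k}}\,a\bigr).
\]
The sum over $\lambda$ is finite by (\ref{eq:schur}), and both maps are
$\mathbb{Q}(t)$-linear. Since $\kappa_{\lambda}$ is a unit of $A_{0}$, the
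definitions show that
\begin{equation}\label{eq:betaN}
\beta_{\mu}(\mathcal{N})\subseteq R_{+}^{*}R_{+}.
\end{equation}

\begin{ppsn}\label{pr:berezin}
For each $\nu\in P_{+}$ there is a constant $c$ such that, for all large $N$,
\[
(\mathrm{id}-\beta_{N\rho})\,C(L(\nu))\subseteq t^{N-c}\,C(L(\nu)).
\]
\end{ppsn}
\begin{proof}
On a finite dimensional module $M$, let $p$ be the projection onto
$\bigcap_{i}\ker E_{i}$ along $\sum_{i}F_{i}M$. It commutes with module maps.
On $V(\lambda)$ it is $y\mapsto(y,v^{+}_{\lambda})v^{+}_{\lambda}$. By
(\ref{eq:schur}), we have $\Pi(C_{x,y})=C_{x,py}$ when $M$ is simple, and hence
for every $M$.

Let $x,y\in L(\nu)$, with $y$ of weight $\zeta$, and put $\mu=N\rho$. The
antipode axiom and (\ref{eq:prod}) give, for $v\in V(\mu)$,
\[
\sum_{k}\ff_{v_{\mu,k}}^{*}\,C_{v_{\mu}^{k},\,v}
=\sum_{k}S\bigl(C_{v^{+}_{\mu},\,v_{\mu,k}}\bigr)\,C_{v_{\mu}^{k},\,v}
=(v^{+}_{\mu},v)\,1 .
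\]
Define $\chi:V(\mu)\otimes V(\nu)\to V(\nu)$ by
$\chi(v\otimes u)=(v^{+}_{\mu},v)\,u$. Then
\[
\beta_{\mu}(C_{x,y})
=\sum_{k}\ff_{v_{\mu,k}}^{*}\,
C_{v_{\mu}^{k}\otimes x,\ p(v_{\mu}^{+}\otimes y)}
=C_{x,\ \chi p(v_{\mu}^{+}\otimes y)} .
\]
So $C_{x,y}-\beta_{\mu}(C_{x,y})=C_{x,\chi(z)}$, where
$z=(1-p)(v^{+}_{\mu}\otimes y)$. The map $\chi$ takes
$L=L(\mu)\otimes L(\nu)$ into $L(\nu)$. It therefore suffices to prove that
$z\in t^{N-c}L$, with $c$ depending only on $\nu$.

Take $N$ so large that the weight $\lambda=\mu+\zeta$ of $z$ is dominant.
Choose $c_{1}$ with $E_{i}L(\nu)\subseteq t^{-c_{1}}L(\nu)$ for all $i$. Since
$E_{i}p=0$,
\[
E_{i}z=E_{i}(v^{+}_{\mu}\otimes y)=v^{+}_{\mu}\otimes E_{i}y\in t^{-c_{1}}L .
\]
Write $z=\sum_{k\geq0}F_{i}^{(k)}z_{k}$, where $E_{i}z_{k}=0$ and $z_{k}$ has
weight $\lambda+k\alpha_{i}$. Then
\[
E_{i}z=\sum_{k\geq1}[\lambda(i)+k+1]_{i}\,F_{i}^{(k-1)}z_{k},\qquad
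\te_{i}z=\sum_{k\geq1}F_{i}^{(k-1)}z_{k},
\]
where the quantum integer $[r]_{i}$ lies in $t^{d_{i}(1-r)}(1+tA_{0})$. A weight
vector lies in a crystal lattice if and only if all the terms of its $i$-string
decomposition do (Section~4.2, \cite{HK}). Hence
$\te_{i}z\in t^{\lambda(i)-c_{1}}L$. Now $\lambda(i)=N+\zeta(i)$, and $\zeta$
ranges over a finite set. So there is a $c$ depending only on $\nu$ such that
\begin{equation}\label{eq:small}
\te_{i}z\in t^{N-c}L\qquad\text{for all }i.
\end{equation}

Suppose $z\neq0$, and let $s$ be the largest integer with $z\in t^{s}L$.
Decompose the crystal basis of $V(\mu)\otimes V(\nu)$ as in (C1). Since $pz=0$,
the image of $t^{-s}z$ in $L/tL$ is a nonzero linear combination of crystal
elements, none of which is highest. Choose one that occurs, and an $i$ such
that $\te_{i}$ does not kill it. As $\te_{i}$ is injective on the crystal
elements that it does not kill, $\te_{i}(t^{-s}z)\notin tL$. By
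(\ref{eq:small}), $s\geq N-c$.
\end{proof}

\subsection{Decomposition of $\ok$}

\begin{thm}\label{th:compact}
Let $G$ be a connected simply connected complex simple Lie group. Then
\[
\og\ \subseteq\ R_{+}^{*}R_{+}\ =\ \ok\ =\
\Bigl\{a\in\otg:\ \limsup_{q\to0+}\|a\|_{q}<\infty\Bigr\}.
\]
Moreover, $a\in\ok$ as soon as $\liminf_{q\to0+}\|a\|_{q}<\infty$, and
$a\in t\,\ok$ if and only if $\liminf_{q\to0+}\|a\|_{q}=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:bounded},
\begin{equation}\label{eq:chainK}
R_{+}^{*}R_{+}\subseteq\ok\subseteq\mathcal{B}\subseteq\mathcal{N},
\qquad \og\subseteq\mathcal{N}.
\end{equation}
Fix $\nu\in P_{+}$. By Proposition~\ref{pr:berezin}, for large $N$ the map
$\beta_{N\rho}$ preserves the finitely generated module $C(L(\nu))$ and is the
identity modulo $t$. By Nakayama's lemma it maps this module onto itself. So
(\ref{eq:betaN}) gives $C(L(\nu))\subseteq R_{+}^{*}R_{+}$. Thus
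$\og\subseteq R_{+}^{*}R_{+}$.

Now let $a\in\mathcal{N}$. For some integer $s$, the element $t^{s}a$ lies in a
finite sum of the modules $C(L(\nu))$. By Proposition~\ref{pr:berezin}, we have
$a-\beta_{N\rho}(a)\in\og$ for large $N$. Hence
\[
a=\beta_{N\rho}(a)+\bigl(a-\beta_{N\rho}(a)\bigr)\in R_{+}^{*}R_{+}
\]
by (\ref{eq:betaN}) and the previous paragraph. The first four sets in
(\ref{eq:chainK}) are therefore equal. The remaining statements follow from
Lemma~\ref{lm:bounded}, together with the fact that $\|ta\|_{q}=q\|a\|_{q}$
tends to $0$ for $a\in\mathcal{B}$.
\end{proof}

Let $\psi^{(q)}_{Soi}$ be the Soibelman representation of $C(K_{q})$, which is
faithful. For $a\in\ok$, the norm limit
$\pi_{0}(a)=\lim_{q\to0+}\psi^{(q)}_{Soi}(\vartheta_{q}(a))$ exists, and these
limits span the crystallized algebra $\mathcal{O}(K_{0})$ (\cite{MY}; see
Section~4, \cite{DDP} for this formulation). Theorem~\ref{th:compact} has the
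following immediate consequence.

\begin{crlre}
Let $a\in\otg$. If the operators $\psi^{(q)}_{Soi}(\vartheta_{q}(a))$ are
bounded along some sequence $q\to0+$, then they converge in norm as $q\to0+$ to
an element of $\mathcal{O}(K_{0})$. The kernel of $\pi_{0}$ is $t\,\ok$.
\end{crlre}

\begin{rmrk}
Giri \& Pal (\cite{GP}) obtained their crystallization in type $A_{n}$ by
rescaling matrix elements by powers of $q$ and passing to the limit. The
corollary shows that, in every type, any limit obtained in this way from the
Soibelman representation already belongs to the algebra of Matassa \& Yuncken.
\end{rmrk}

\end{document}
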